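\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KK{\mathbb{K}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\vF{F^\vee}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}

\title{Differential transcendence of moments of orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
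We find all Jacobi continued fractions with coefficients rational in the index
that satisfy an algebraic differential equation of any order. They are the
M\"obius transforms of the associated Hermite, Laguerre, and Jacobi fractions
and of limiting cases of the latter. The proof uses $p$-adic estimates,
difference equations, and the transcendence of abelian integrals. A necessary
condition is also proved for type $R_I$ fractions with nonnegative weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flajolet \cite{Flajolet} and Viennot \cite{Viennot} interpreted the moments
$\mu_k=\LL(x^k)$ of orthogonal polynomials as sums over weighted Motzkin paths.
Kim and Stanton \cite{KS} extended this theory to the type $R_I$ polynomials of
Ismail and Masson \cite{IM}, given by $P_{-1}=0$, $P_0=1$, and
\begin{equation}\label{eq:rec}
 P_{n+1}(x)=(x-b_n)P_n(x)-(a_nx+\la_n)P_{n-1}(x).
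\end{equation}
Their moments are sums over Motzkin--Schr\"oder paths, and by
\cite[Corollary~3.7]{KS},
\begin{equation}\label{eq:f}
 f(x):=\sum_{k\ge0}\frac{\mu_k}{x^{k+1}}
 =\cfrac{1}{x-b_0-\cfrac{a_1x+\la_1}{x-b_1-\cfrac{a_2x+\la_2}{\ddots}}}.
\end{equation}

In most explicit examples other than $q$-analogues, the coefficients are
rational functions of $n$. For the usual histories they are polynomials. Similar
weights can give very different series. The Laguerre weights $b_n=2n+1$,
$\la_n=n^2$ give $\mu_k=k!$, and then $f$ satisfies a linear differential
equation. The Charlier weights $b_n=n+1$, $\la_n=n$ give the Bell numbers, and
Klazar \cite{Klazar} showed that then $f$ satisfies no algebraic differential
equation. Our goal is to read off the nature of $f$ from the weights.

A formal series $f$ is \emph{differentially algebraic} if
$\Phi(x,f,f',\dots,f^{(m)})=0$ for some nonzero complex polynomial $\Phi$.
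Otherwise it is \emph{differentially transcendental}. A \emph{M\"obius
transform} of $f$ is a series $(g_1f+g_2)/(g_3f+g_4)$ with $g_i\in\CC[x]$ and
$g_1g_4\ne g_2g_3$. The degree of a rational function is that of its numerator
minus that of its denominator, and $\deg0=-\infty$.

\textbf{Except in Theorem~\ref{thm:RI} and Section~\ref{sec:RI}, we take $a_n=0$
and $\la_n\ne0$ for all $n$, and we suppose that $b_n=b(n)$ and $\la_n=\la(n)$
for all large $n$, where $b,\la\in\CC(\nu)$.}

\begin{defn}
The pair $(b,\la)$ is \emph{classical} if it is obtained from one of
\begin{align*}
 \text{(H)}&\quad b=0, &\la&=\nu,\\
 \text{(L)}&\quad b=2\nu+1, &\la&=\nu^2+C,\\
 \text{(J)}&\quad b=\frac{B}{\nu(\nu+1)},
 &\la&=\frac{E\nu^4+C\nu^2+B^2}{\nu^2(4\nu^2-1)}\ne0,
\end{align*}
with $B,C,E\in\CC$, by a translation of $\nu$ and a substitution
$(b,\la)\mapsto(c_1b+c_2,c_1^2\la)$, $c_1\ne0$.
\end{defn}

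These are the coefficients of the associated Hermite, Laguerre, and Jacobi
polynomials. Family (J) contains the constant pairs, and for $E=0$ the Bessel and
Lommel cases. The following is our main result.

\begin{thm}\label{thm:main}
Exactly one of the following holds.
\begin{enumerate}
\item The series $f$ is differentially transcendental.
\item The series $f$ is a M\"obius transform of the continued fraction of a
classical pair. In this case $f'=c_0+c_1f+c_2f^2$ for some $c_i\in\CC(x)$.
\end{enumerate}
\end{thm}

No positivity or convergence is assumed. For polynomial weights the alternative
is decided by the leading terms, through the conditions
\begin{align}
 &\deg b\le0\quad\text{and}\quad\deg\la\le1,\tag{G1}\label{G1}\\
 &\deg b=1\quad\text{and}\quad\deg(b^2-4\la)\le1.\tag{G2}\label{G2}
\end{align}

\begin{cor}\label{cor:poly}
If $b$ and $\la$ are polynomials, then $f$ is differentially algebraic if and
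only if \eqref{G1} or \eqref{G2} holds.
\end{cor}

For example, the generating function for Dyck paths with weights $\la_n=n^m$ is
differentially transcendental for every integer $m\ge2$. So is the one with
$\la_n=(2n-1)^2$, which counts Morse links \cite{PoS}. By contraction our
results apply to Stieltjes fractions whose even and odd coefficients are each
rational in $n$, such as those for the Taylor coefficients of the Jacobi
elliptic functions. In the Askey scheme, Theorem~\ref{thm:growth} below places
the Wilson, continuous dual Hahn, continuous Hahn, Meixner--Pollaczek, Meixner,
and Charlier families, and all their associated families, in case (1).

For type $R_I$ polynomials with nonnegative weights we prove the following
necessary condition.

\begin{thm}\label{thm:RI}
Let $a_n,b_n,\la_n$ be nonnegative algebraic numbers with $a_n+\la_n>0$, given
for large $n$ by rational functions $a,b,\la$. If \eqref{eq:f} is differentially
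algebraic, then either \eqref{G1} holds and $\deg a\le1$, or \eqref{G2} holds
and $\deg a\le0$.
\end{thm}

The model for such results is H\"older's theorem on the gamma function
\cite{Holder}. Bostan, Di Vizio, and Raschel \cite{BDR}, motivated by a problem
of Pak and Yeliussizov \cite{Pak}, extended Klazar's theorem to the Bernoulli,
Euler, Genocchi, and related numbers. For those series they prove more, namely
differential transcendence over the field of convergent series. These proofs
rest on a difference equation in $x$, which is not available for general
weights. Liu, Liu, and Xin \cite{LLX} instead used the transcendence of a growth
constant to treat certain series with positive rational coefficients, and
Lemma~\ref{lem:borel} is a criterion of the same kind. Riccati equations for $f$
define the Laguerre--Hahn class \cite{Magnus}, which is known to contain the
classical pairs \cite{BM}. M\"obius transforms are the rational spectral
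transformations of Zhedanov \cite{Zhedanov}.

In Section~\ref{sec:cf} we set up the difference equation attached to $(b,\la)$.
In Section~\ref{sec:da} we collect the facts about differentially algebraic
series that we need.

In Section~\ref{sec:growth} we show that a differential equation forces
\eqref{G1} or \eqref{G2}. The main step identifies a singularity of the Borel
transform of $f$ with an abelian integral.

In Section~\ref{sec:poles} we study the poles of $b$ and $\la$. The integers come
$p$-adically close to these poles, and this forces the poles to cancel in a
strong sense.

In Section~\ref{sec:class} we show that these restrictions leave only the
classical pairs. In Section~\ref{sec:RI} we prove Theorem~\ref{thm:RI}.

\section{Continued fractions with rational coefficients}\label{sec:cf}

In this section we fix notation, verify the Riccati equations, and reduce to the
case of algebraic coefficients.

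Removing the first level of \eqref{eq:f} is a M\"obius transformation. Such
transformations preserve both differential algebraicity and the existence of a
Riccati equation. We may therefore assume that $b_n=b(n)$ and $\la_n=\la(n)\ne0$
for all $n\ge0$.

Put $t=1/x$ and $\Lambda_n=\la_1\cdots\la_n$. Let $W_n/P_n$ be the $n$th
convergent of $f$, and let $R_n=P_nf-W_n$. Then $W_n$ and $R_n$ satisfy
\eqref{eq:rec} for $n\ge1$, and
\begin{equation}\label{eq:pade}
 R_n=\Lambda_nt^{n+1}+O(t^{n+2}),\qquad P_{n+1}R_n-P_nR_{n+1}=\Lambda_n.
\end{equation}
An infinite Jacobi fraction is not a rational function, and it determines its
coefficients. See \cite{Chihara} for these facts.

Let $K=\CC(\nu)$. Define $F,\vF\in t+t^2K[[t]]$ by
\[
 \frac1{F(\nu)}=x-b(\nu)-\la(\nu+1)F(\nu+1),\qquad
 \frac1{\vF(\nu)}=x-b(\nu)-\la(\nu)\vF(\nu-1).
\]
Thus $f=F(0)$, and $\vF$ is the continued fraction read backwards. We write
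$\deg_x$ for the largest exponent of $x$ in a series. A series in $K((t))$ is
\emph{regular} at $c\in\CC$ if none of its coefficients has a pole at $\nu=c$.
Let
\[
 A(\nu)=\begin{pmatrix}x-b(\nu)&-\la(\nu)\\1&0\end{pmatrix},\quad
 \bv(\nu)=\begin{pmatrix}1\\ \vF(\nu-1)\end{pmatrix},\quad
 \bw(\nu)=\begin{pmatrix}\la(\nu)F(\nu)\\1\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:lines}
 A(\nu)\bv(\nu)=\frac{\bv(\nu+1)}{\vF(\nu)},\qquad
 A(\nu)\bw(\nu)=\la(\nu)F(\nu)\bw(\nu+1).
\end{equation}
A line is \emph{invariant} if $A$ maps it to its shift by $\nu\mapsto\nu+1$. We
call $(b,\la)$ and $(\tilde b,\tilde\la)$ \emph{equivalent} if there is an
invertible matrix $G$ over $\CC(x,\nu)$ with
\begin{equation}\label{eq:gauge}
 A(\nu)G(\nu)=G(\nu+1)\tilde A(\nu).
\end{equation}

\begin{lem}\label{lem:lines}
No invariant line is defined over $\CC(x,\nu)$. If two pairs are equivalent,
then $F(n)$ is a M\"obius transform of $\tilde F(n)$ for all large $n$.
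\end{lem}
\begin{proof}
An invariant line is spanned by $(\rho(\nu-1),1)^T$, where
\begin{equation}\label{eq:rho}
 \rho(\nu)+\la(\nu)/\rho(\nu-1)=x-b(\nu).
\end{equation}
In $K((t))$ this forces $\deg_x\rho=\pm1$, and in either case it determines
$\rho$ recursively. So $\bv$ and $\bw$ span the only invariant lines, and neither
line is rational. The scalars in \eqref{eq:lines} have degrees $1$ and $-1$ in
$x$, and rescaling the vectors does not change these degrees. Hence
\eqref{eq:gauge} implies that $G\tilde\bw$ is proportional to $\bw$. Now clear
the denominators of $G$ and put $\nu=n$.
\end{proof}

The next proposition is known; we include the short verification.

\begin{prop}\label{prop:riccati}
For a classical pair, $F$ satisfies a Riccati equation in $x$.
\end{prop}
\begin{proof}
Let $\mathcal E=\sigma\,\partial_xF-c_0-c_1F-c_2F^2$, where
$(\sigma,c_0,c_1,c_2)$ is
\[
 (1,1,-x,\la),\quad(x,1,2\nu-x,\la),\quad
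 \bigl(x^2-E,\,-2\nu-1,\,2\nu x-2B/\nu,\,(1-2\nu)\la\bigr)
\]
for (H), (L), (J), respectively. Write a superscript $+$ for the shift of $\nu$,
and put $y=x-b$. In each case
\[
 c_2^+=\la^+c_0,\qquad c_1^++c_1=-2c_0y,\qquad
 \la^+c_0^+=\sigma+c_0y^2+c_1y+c_2.
\]
Substituting $1/F=y-\la^+F^+$ now gives $\mathcal E=\la^+F^2\mathcal E^+$.
Comparing degrees in $x$, we get $\mathcal E=0$.
\end{proof}

Let $\Gamma$ be the additive group generated by $1$ and the zeros and poles of
$\la$, and of $b$ if $b\ne0$.

\begin{lem}\label{lem:spec}
Suppose that $f$ is differentially algebraic. Let
$\Sigma\subset\CC\setminus\{0\}$ be a finite set containing the nonzero leading
coefficients of $b$ and $\la$. Then there is a homomorphism from a local subring
of $\CC$ to $\Qb$ such that the elements of $\Sigma\cup(\Gamma\setminus\{0\})$
are units of the subring, and the image of $f$ is differentially algebraic.
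\end{lem}
\begin{proof}
Let $\mathcal R$ be the $\QQ$-algebra generated by $\Gamma$, by $\Sigma$ and the
nonzero coefficients of an equation for $f$, and by the inverses of the last two
sets. It is integral over a polynomial ring $\QQ[z_1,\dots,z_m]$. The norms of
the elements of $\Gamma$ to this ring have bounded degree, since they are values
of one form at integer arguments. Send the $z_i$ to algebraic numbers satisfying
no nonzero polynomial over $\QQ$ of at most that degree, and extend this map to
$\mathcal R\to\Qb$. Each element divides its norm, so no nonzero element of
$\Gamma$ is sent to zero. Finally, localize at the kernel.
\end{proof}

\section{Differentially algebraic power series}\label{sec:da}

In this section $h\in\Qb[[t]]$ is differentially algebraic. By linear algebra it
then satisfies an equation over $\Qb$. We derive a $p$-adic and a complex
restriction on $h$. The methods are standard, but we give proofs of the precise
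forms that we use.

\begin{lem}\label{lem:normal}
Let $\partial$ be $d/dx$ or $x\,d/dx$. For large $N$ write $h=h_N+t^Ng$, where
$h_N\in\Qb[t]$ has degree at most $N$ and $g=O(t)$. Then
\begin{equation}\label{eq:normal}
 \chi(\partial)g=t\,H(t,g,\partial g,\dots,\partial^mg)
\end{equation}
for polynomials $\chi\ne0$ and $H$ over $\Qb$. If $\partial=x\,d/dx$, then
$\chi$ has no negative integer root.
\end{lem}
\begin{proof}
Take an equation $\Phi(x,h,\dots,\partial^mh)=0$ of least total degree in the
variables $\partial^ih$. The partial derivatives $\Phi_i$ with respect to these
variables do not all vanish at $h$. Let $j=\max_i\deg_x\Phi_i(h)$ and
$\chi_0(z)=\sum_iz^i[x^j]\Phi_i(h)$. Expand $\Phi(h_N+t^Ng)$ in powers of the
$\partial^ig$ and divide by $x^{j-N}$. For large $N$ the nonlinear terms have
coefficients in $t\Qb[t]$. Modulo $t$, the linear part is $\chi_0(\partial)$ in
the first case and $\chi_0(\partial-N)$ in the second. The term free of $g$ is
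$O(t)$ because all the others are.
\end{proof}

The next lemma is a version of a theorem of Sibuya and Sperber \cite{SS} that is
uniform in $p$. The counting argument goes back to Siegel \cite{Siegel}. If
$\gamma$ lies in a number field $\KK$ of degree $\kappa$, then taking norms gives
\begin{equation}\label{eq:norm}
 p^{v_p(n-\gamma)}\le C(n+1)^\kappa
\end{equation}
for all integers $n\ge0$ other than $\gamma$ and all embeddings $\KK\to\QQ_p$.
Here $C$ is independent of $p$.

\begin{lem}\label{lem:padic}
Let $\KK$ be a sufficiently large number field, and let $\ep>0$. For every large
prime $p$ and every embedding $\KK\to\QQ_p$, the series $h$ converges for
$|t|_p\le p^{-\ep}$.
\end{lem}
\begin{proof}
Use \eqref{eq:normal} with $\partial=x\,d/dx$. Let $\KK$ contain the coefficients
of $h_N$, $H$, $\chi$ and the roots of $\chi$. Solving recursively, we see that
$[t^n]g$ is a combination, with $p$-integral coefficients, of products
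$\prod_j\chi(-j)^{-1}$. Here $j$ runs over the labels of a rooted tree whose root
has label $n$, and in which every label is a positive integer exceeding the sum
of the labels of its children.

Fix a root $-\gamma$ of $\chi$ and an integer $i\ge1$. Mark the vertices with
$v_p(j-\gamma)\ge i$. By \eqref{eq:norm}, marked labels, and positive differences
of marked labels, are at least $D_i=cp^{i/\kappa}$, where $c>0$ is independent
of $p$ and $i$. The marked vertices form a forest under the ancestor relation.
In this forest, define the excess of a vertex as its label minus the sum of the
labels of its children. The excesses are positive and have sum at most $n$. At
least half of the marked vertices have at most one child, and these have excess
at least $D_i$. So there are at most $2n/D_i$ marked vertices. Summing over $i$
and $\gamma$ gives $v_p([t^n]g)\ge-Cnp^{-1/\kappa}$.
\end{proof}

The \emph{Borel transform} of $h=\sum_{j\ge0}c_jt^{j+1}$ is
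$\hat h(\xi)=\sum_{j\ge0}c_j\xi^j/j!$. The following proof uses the convolution
method of \'Ecalle and Braaksma, see \cite{Braaksma}.

\begin{lem}\label{lem:borel}
Suppose that $\hat h$ has radius of convergence $R>0$.
\begin{enumerate}
\item If $R<\infty$, every singular point of $\hat h$ on $|\xi|=R$ is algebraic.
\item If $R=\infty$, then $|c_j|\le(Cj^{1-\ep})^j$ for some $C,\ep>0$ and all
$j\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Use \eqref{eq:normal} with $\partial=d/dx$. Then $\hat g=\hat h^{(N)}$, and
$\chi(-\xi)\hat g$ is a finite linear combination of convolutions
\begin{equation}\label{eq:conv}
 \xi^a*(\xi^{i_1}\hat g)*\dots*(\xi^{i_s}\hat g),\qquad a,s\ge0,
\end{equation}
where $(u*v)(\xi)=\int_0^\xi u(\tau)v(\xi-\tau)\,d\tau$.

(1) Suppose that $|\omega|=R$ and $\chi(-\omega)\ne0$. Let $U$ be a small disc
centered at $\omega$, and choose $\xi_1\in U$ with $|\xi_1|<R$. If $u,v$ are
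holomorphic in $|\xi|<R$, then
\[
 (u*v)(\xi)=\int_{\xi_1}^\xi\bigl(u(\tau)v(\xi-\tau)+v(\tau)u(\xi-\tau)\bigr)d\tau
 +\int_{\xi-\xi_1}^{\xi_1}u(\tau)v(\xi-\tau)\,d\tau
\]
for $\xi\in U$ with $|\xi|<R$. The last integral is holomorphic on all of $U$.
By induction on $s$, our equation takes the form
$\hat g(\xi)=k_0(\xi)+\int_{\xi_1}^\xi k_1(\xi,\tau)\hat g(\tau)\,d\tau$, with
$k_0$ and $k_1$ holomorphic on $U$ and $U^2$. The unique solution of this linear
Volterra equation is holomorphic on $U$. Thus $\omega$ is not singular.

(2) Choose $R_0$ and $c>0$ with $|\chi(-\xi)|\ge c$ for $|\xi|\ge R_0$. Let
$R_0\le|\xi|\le X$ with $X$ large, and suppose that
$|\hat g(\tau)|\le Me^{L|\tau|}$ on $[0,\xi]$, where $M\ge1$. Estimating
\eqref{eq:conv} gives
\[
 |\hat g(\xi)|\le X^C+(XM)^CL^{-1}e^{L|\xi|}
\]
for a constant $C$. If $M=3X^C$ and $L=(XM)^C$, the right side is less than
$Me^{L|\xi|}$. By continuity along rays, $|\hat g(\xi)|\le Me^{L|\xi|}$ for all
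$|\xi|\le X$. Hence $\hat g$ has finite order, and Cauchy's inequalities give the
claim.
\end{proof}

We will combine part (1) with a theorem of W\"ustholz \cite{Wustholz}, see also
\cite[Section~1.1]{HW}. It states that the integral of a rational differential on
a curve over $\Qb$, along a closed path avoiding the poles, is zero or
transcendental.

\begin{lem}\label{lem:period}
Let $\eta$ be a rational differential on a smooth projective curve over $\Qb$.
Let $g$ be an automorphism with $g^*\eta=\zeta\eta$, where $\zeta\ne1$ is a root
of unity. If a path $\gamma$ avoids the poles of $\eta$ and joins fixed points of
$g$, then $\int_\gamma\eta$ is zero or transcendental.
\end{lem}
\begin{proof}
The path $\gamma-g\gamma$ is closed and has period $(1-\zeta)\int_\gamma\eta$.
\end{proof}

\section{The growth of the recurrence coefficients}\label{sec:growth}

In this section we prove the following theorem.

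\begin{thm}\label{thm:growth}
If $f$ is differentially algebraic, then \eqref{G1} or \eqref{G2} holds.
\end{thm}

A polynomial pair satisfying \eqref{G1} or \eqref{G2} is classical, so
Corollary~\ref{cor:poly} follows from this theorem and
Proposition~\ref{prop:riccati}.

Assume that $f$ is differentially algebraic. By Lemma~\ref{lem:spec} we may
suppose that $b,\la\in\Qb(\nu)$, without changing the degrees of $b$, $\la$, and
$b^2-4\la$. For $s\in\{1,2\}$ and an integer $D\ge1$, the series
\begin{equation}\label{eq:hi}
 h_i(y)=\sum_{k\ge0}\mu_{sk+i}\,y^{-Dk-1},\qquad0\le i<s,
\end{equation}
are differentially algebraic, since they are obtained from $f(\pm y^{D/s})$ by
algebraic operations. We also note that if $d>0$, $\deg b\le d$, and
$\deg\la\le2d$, then by induction
\begin{equation}\label{eq:Pbound}
 |P_n(x)|,\ |W_n(x)|\le\prod_{j=1}^n(|x|+Cj^d).
\end{equation}

\subsection{Dominant horizontal steps}\label{sec:dominant}

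In this subsection we exclude the case $D:=\deg b\ge1$, $\deg\la<2D$.

A Motzkin path of length $k$ and maximum height $H$ has at least $H$ down steps.
So its weight is at most
\begin{equation}\label{eq:pathbound}
 C^k(H+1)^{Dk-H}
\end{equation}
in absolute value. Treating $H\le\ep k$ and $H>\ep k$ separately, we see that
the Borel transform of \eqref{eq:hi} with $s=1$ is entire. By
Lemma~\ref{lem:borel}(2), $|\mu_k|\le(Ck^d)^k$ for some $0<d<D$.

Choose $d<d'<D\kappa_1<D\kappa_2<D$. For large $N$ put
$n=\lfloor N^{\kappa_1}\rfloor$, $j=\lfloor N^{\kappa_2}\rfloor$, and
$\varrho=N^{d'}$. Let
\[
 Y_i=P_i\sum_{k\le2N}\mu_kt^{k+1}-W_i,\qquad0\le i\le N.
\]
The $Y_i$ satisfy \eqref{eq:rec}. By \eqref{eq:pade}, $Y_i$ is a polynomial in
$t$ with lowest term $\Lambda_it^{i+1}$. In particular,
\begin{equation}\label{eq:lower}
 \max_{|x|=\varrho}|Y_j|\ge|\Lambda_j|\varrho^{-j-1}=e^{O(j\log N)}.
\end{equation}
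The truncated sum is bounded by $1$ for $|x|\ge C_1N^d$, if $C_1$ is large. So
\eqref{eq:Pbound} gives $|Y_n|\le e^{O(n\log N)}$ on $|x|=\varrho$. It also gives
$|Y_N|\le(CN^D)^N$ on $|x|=C_1N^d$, and hence, by the Schwarz lemma,
$|Y_N|\le(CN^{D+d-d'})^N$ on $|x|=\varrho$.

For $|x|=\varrho$ and $n<i<N$ we have $|x-b_i|\ge ci^D$, so
\[
 |Y_i|\le Ci^{-D}\max\bigl(|\la_iY_{i-1}|,|Y_{i+1}|\bigr).
\]
Suppose that $Y_j(x)\ne0$, and iterate this inequality starting at $i=j$. The
index cannot reverse its direction, because $C^2|\la_{i+1}|i^{-2D}<1$. Therefore
\[
 |Y_j|\le\max\Bigl(|Y_n|\prod_{n<i\le j}\frac{C|\la_i|}{i^D},\
 |Y_N|\prod_{j\le i<N}\frac C{i^D}\Bigr)
 \le\max\bigl(e^{O(j)}|\Lambda_j|j^{-Dj},\ e^{-N}\bigr).
\]
This contradicts \eqref{eq:lower} for large $N$.

\subsection{Balanced steps}

In this subsection $r:=\deg\la\ge1$ and $\deg b\le r/2$. This covers all the
remaining pairs that fail \eqref{G1}. Let $\ell=\lim\la_n/n^r$ and
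$\beta=\lim b_n/n^{r/2}$.

Define $(Jv)_n=v_{n+1}+b_nv_n+\la_nv_{n-1}$, where $v_{-1}=0$. For
$\mathbf P=(P_n(x))_{n\ge0}$ and $\mathbf u=(1,0,0,\dots)$ we have
\begin{equation}\label{eq:J}
 J\mathbf P=x\mathbf P,\qquad\LL(x^k\mathbf P)=J^k\mathbf u.
\end{equation}
Let $s=1$ if $r$ is even and $s=2$ if $r$ is odd, and put $D=sr/2$. In these two
cases we encode a sequence $v$ by
\[
 [v]=\sum_n\frac{v_nz^n}{n!^D},\qquad\text{respectively}\qquad
 [v]=\sum_n\frac{z^n}{n!^D}
 \begin{pmatrix}v_{2n}\\(n+1)^{-(D+1)/2}v_{2n+1}\end{pmatrix}.
\]
Define an operator $T$ by $T[v]=[J^sv]$. For large $n$ and a constant vector $w$,
$T(z^nw)$ is a finite sum $\sum_iz^{n+i}C_i(n)w$, where the entries of $C_i$ are
rational functions of degree at most $D$. We say that $T$ has \emph{order} $D$
and \emph{symbol} $\mathbf a(z)=\sum_iz^i\lim C_i(n)/n^D$. Then $T^m$ has order
$Dm$ and symbol $\mathbf a^m$. Expanding $J^s$ shows that $\mathbf a(z)$ is
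triangular, with all diagonal entries equal to
\[
 \alpha(z)=\frac{1+\beta z+\ell z^2}{z}\quad(s=1),\qquad
 \alpha(z)=\frac{(1+2^r\ell z)^2}{z}\quad(s=2).
\]
Indeed, if $s=2$ then $\deg b\le(r-1)/2$, so the entries from the even component
to the odd one have degree less than $D$.

Consider the differential $\eta=\sigma\,dz/z$ on the curve
$\sigma^D\alpha(z)=1$. Then $|\eta|$ is a flat metric on the $z$-sphere, in which
$0$ and $\infty$ are at a finite distance $R>0$. A zero of $\alpha$ of
multiplicity $m$ is at infinite distance if $m\ge D$. Otherwise it is a cone
point of angle $2\pi(1-m/D)<2\pi$, and no shortest path passes through it. Let
$\gamma$ be a shortest path from $0$ to $\infty$, lifted to the curve. It is
straight in the coordinate $\int\eta$, so $\eta$ has constant argument along it,
and
\[
 \omega:=\int_\gamma\eta\quad\text{satisfies}\quad|\omega|=R.
\]

\begin{lem}\label{lem:radius}
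The Borel transforms $\hat h_i$ of \eqref{eq:hi} converge for $|\xi|<R$.
\end{lem}
\begin{proof}
We use shrinking domains, as in the Cauchy--Kovalevskaya theorem. Fix $R'<R$ and
put $c(z)=|z||\alpha(z)|^{1/D}+\ep$. Choose $\delta>0$, and then $\ep>0$, so
small that $\int|dz|/c>R'$ along every path crossing the annulus
$\delta\le|z|\le1/\delta$. Such an $\ep$ exists, since otherwise a limit of these
paths would have $|\eta|$-length at most $R'$. For $0\le\rho\le R'$, let $B_\rho$
be the set of points that can be reached from the disc $|z|\le\delta$ by a path
with $\int|dz|/c\le\rho$. For a polynomial vector $u$, let $\|u\|_\rho$ be its
supremum norm on $B_\rho$.

Let $\theta=z\,d/dz$. On polynomials divisible by $z^{n_0}$, where
$n_0>\Re\kappa$, the operator
\[
 (\theta-\kappa)^{-1}u=z^\kappa\int_0^zw^{-\kappa-1}u(w)\,dw
\]
is bounded for $\|\cdot\|_\rho$, uniformly in $\rho$. To see this, integrate
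radially in the disc, using the Schwarz lemma, and then along a path of bounded
length in the part of $B_\rho$ inside the annulus. Each Taylor coefficient of $u$
is bounded by a multiple of $\|u\|_0$. Partial fractions therefore show that, on
this part of $B_\rho$,
\[
 T^mu=\mathbf a(z)^m\theta^{Dm}u+\sum_{j<Dm}c_j(z)\theta^ju+O_m(\|u\|_\rho),
\]
where the $c_j$ are matrices of Laurent polynomials.

If $z\in B_{\rho-h}$ and $|z|\ge\delta$, then $B_\rho$ contains a disc about $z$
of radius $(1-o(1))c(z)h$, uniformly as $h\to0$. The triangular matrix
$(|z|/c(z))^D\mathbf a(z)$ has spectral radius less than $1$ on the annulus, so
its $m$th power has norm at most $1/2$ there for large $m$. For such $m$ and all
small $h$, Cauchy's inequalities and the maximum principle give
\[
 \|T^mu\|_{\rho-h}\le(Dm)!\,h^{-Dm}\|u\|_\rho.
\]
Apply this $n$ times with $h=R'/n$ and $u=[J^j\mathbf u]$, $0\le j<sm$.
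Evaluating at $z=0$, we obtain
$|\mu_{smn+j}|\le C_m\bigl((Dm)!\,(n/R')^{Dm}\bigr)^n$. By Stirling's formula,
the radii of convergence are at least $R'Dm/\bigl(e\,(Dm)!^{1/Dm}\bigr)$. Now let
$m\to\infty$ and $R'\to R$.
\end{proof}

\begin{lem}\label{lem:singular}
At least one of the $\hat h_i$ is singular at $\omega$.
\end{lem}
\begin{proof}
Suppose not. Let $\Omega$ be the convex hull of $0$ and the points $\zeta\omega$
with $\zeta^D=1$, and let $H(y)=\max_{\xi\in\Omega}\Re(\xi y)$. The $\hat h_i$
are series in $\xi^D$. By Lemma~\ref{lem:radius}, they are thus holomorphic in
the $3\ep$-neighborhood of $\Omega$ for some $\ep>0$.

Let $\mathcal B$ be the Banach space of entire functions $\Psi$ with finite norm
$\sup|\Psi(y)|e^{-H(y)-2\ep|y|}$. By P\'olya's theorem \cite[Chapter~5]{Boas},
the Laplace transform $\sum_j\Psi^{(j)}(0)\xi^{-j-1}$ is holomorphic outside the
closed $2\ep$-neighborhood of $\Omega$, and it is $O(\|\Psi\|)$ on a fixed
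contour around this set. Integrating it against $\hat h_i$ defines a bounded
functional $\LL_i$ on $\mathcal B$ with $\LL_i(y^{Dk})=\mu_{sk+i}$.

Write $[\mathbf P]=\sum_{i<s}x^iG_i(z,y)$, where the coefficients of $G_i$ are
polynomials in $x^s=y^D$. Then $TG_i=y^DG_i$. For large $\varrho$, let
$\gamma_\varrho$ follow $\gamma$ from $0$ to the circle $|z|=\varrho$ and then go
once around this circle. We claim that $G_i$ continues analytically along
$\gamma_\varrho$, and that near this path
\begin{equation}\label{eq:Gbound}
 |G_i(z,y)|\le C_\varrho\,e^{H(y)+\ep|y|}.
\end{equation}

By \eqref{eq:Pbound}, the coefficient of $z^n$ in $G_i$ is bounded by
\[
 C^{n+1}(|y|+n+1)^{D(n+1)}/n!^D\le C_1^{n+1}e^{\ep|y|/4}.
\]
So $G_i=O(e^{\ep|y|/4})$ near $z=0$. Next choose a monic polynomial $q$ such that
$q(\theta)T$ is a differential operator. It suffices that $q$ clear the
denominators and vanish to high order at the finitely many exceptional indices.
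This operator has order $N=D+\deg q$ and leading coefficient $\mathbf a(z)$. For
$|y|\ge1$, the equation $q(\theta)TG_i=y^Dq(\theta)G_i$ becomes a system
\[
 \theta Y=(yM(z)+O(1))Y,\qquad Y=(y^{-j}\theta^jG_i)_{0\le j<N}.
\]
It is nonsingular away from $0$, $\infty$, and the zeros of $\alpha$. The nonzero
eigenvalues of $M(z)$ are the roots of $\sigma^D\alpha(z)=1$.

Divide the rest of $\gamma_\varrho$ into short arcs, and on each arc make $M$
nearly diagonal by a constant conjugation. Gronwall's inequality shows that the
total increase of $\log|Y|$ is at most
\[
 \int\max\bigl(0,\max_{\zeta^D=1}\Re(\zeta y\eta)\bigr)+\ep|y|/4+O_\varrho(1).
\]
Along $\gamma$ the integral is at most $H(y)$. Along the circle it is at most
$\ep|y|/4$, since the $|\eta|$-length of the circle tends to zero. Short segments
to nearby points add at most $\ep|y|/4+O_\varrho(1)$. This proves
\eqref{eq:Gbound}.

Thus $z\mapsto y^{Dk}G_i(z,y)$ is holomorphic along $\gamma_\varrho$, with
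components in $\mathcal B$. By \eqref{eq:J},
\[
 \sum_{i<s}\LL_i(y^{Dk}G_i(z,y))=[J^{sk}\mathbf u](z)
\]
near $z=0$, and hence along $\gamma_\varrho$. So the polynomial on the right is
$O_\varrho((Dk)!\,\ep^{-Dk})$ on $|z|=\varrho$. The coefficient of $z^k$ in its
first component is $\Lambda_{sk}/k!^D$, whose modulus is at least $c^k(Dk)!$ for
some $c>0$. Cauchy's inequality gives $c\varrho\le\ep^{-D}$, which is false for
large $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemmas~\ref{lem:radius}, \ref{lem:singular}, and \ref{lem:borel}(1), the
nonzero number $\omega$ is algebraic. If $D\ge2$, the curve is totally ramified
over $0$ and $\infty$, and $\eta$ is regular there. This contradicts
Lemma~\ref{lem:period}, applied to $\sigma\mapsto e^{2\pi i/D}\sigma$. Hence
$D=1$.

If $r=1$, then \eqref{G1} holds. If $r=2$ and $\alpha$ has distinct zeros
$z_1,z_2$, integration gives $\exp(\ell(z_1-z_2)\omega)=z_2/z_1$. This
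contradicts the Hermite--Lindemann theorem. So $\beta^2=4\ell$, which is
\eqref{G2}.
\end{proof}

\section{The poles of the recurrence coefficients}\label{sec:poles}

In this section we show that the recurrence has a formal solution
$x^\nu\phi(\nu)$ with rational coefficients, and we use it to describe the poles
of $b$ and $\la$. Wave functions with rational coefficients are familiar from the
bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}.

\subsection{A rational wave function}

\begin{thm}\label{thm:wave}
If $f$ is differentially algebraic, there is $\phi\in1+tK[[t]]$ with
\begin{equation}\label{eq:phi}
 \phi(\nu+1)/\phi(\nu)=t/\vF(\nu).
\end{equation}
\end{thm}
\begin{proof}
Write $\log(t/\vF)=\sum_{k\ge1}l_k(\nu)t^k$. We must show that each $l_k$ has the
form $g(\nu+1)-g(\nu)$ with $g\in K$. Fix $k$, and let $c$ be a pole of $b$ or
$\la$. By partial fractions, it is enough to show that
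\[
 S(\nu)=\sum_{-N'\le j<N'}l_k(\nu+j)
\]
is regular at $c$ for large $N'$. The principal part of $S$ at $c$ is independent
of such $N'$. It is compatible with the homomorphism of Lemma~\ref{lem:spec},
since the nonzero elements of $\Gamma$ are units. If it is nonzero, we can put
one of its nonzero coefficients in $\Sigma$. So we may assume that
$b,\la\in\Qb(\nu)$.

Take a number field $\KK$ containing $\Gamma$ and the coefficients of $b,\la$,
and large enough for Lemma~\ref{lem:padic}. Let $p$ be a large prime that splits
completely in $\KK$, and embed $\KK$ in $\QQ_p$. The constants $C,C'$ below do
not depend on $p$. If $\gamma$ is a zero of $\la$ or a pole of $b$ or $\la$, then
\eqref{eq:norm} gives
\[
 \sum_{n=0}^mv_p(n-\gamma)\le\frac m{p-1}+\max_{n\le m}v_p(n-\gamma)
 \le C(1+m/p).
\]
Hence, after increasing $C$, the numbers $\Lambda_m^{\pm1}$ and the coefficients
of $P_m$ and $W_m$ have $p$-adic absolute value at most $p^{C(1+m/p)}$.

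Let $P_n^*=t^nP_n$ and $R_n^*=R_n/(\Lambda_nt^{n+1})$. These are series in $t$
with constant term $1$, and they satisfy
\begin{gather}
 P_{n+1}^*=(1-b_nt)P_n^*-\la_nt^2P_{n-1}^*,\quad
 R_{n-1}^*=(1-b_nt)R_n^*-\la_{n+1}t^2R_{n+1}^*,\label{eq:star}\\
 P_{n+1}^*R_n^*-\la_{n+1}t^2P_n^*R_{n+1}^*=1.\label{eq:wronski}
\end{gather}
Put $\varrho=p^{-1/(k+1)}$, and let $\|\sum c_it^i\|=\max|c_i|_p\varrho^i$ be the
Gauss norm, which is multiplicative. By Lemma~\ref{lem:padic}, $f$ converges for
$|t|_p\le\varrho^{1/2}$. The series
\[
 E_m:=\Lambda_mt^{2m}R_m^*=P_m^*\cdot xf-t^{m-1}W_m
\]
therefore has Gauss norm $O_p(p^{Cm/p})$ at radius $\varrho^{1/2}$. It is
divisible by $t^{2m}$, so $\|E_m\|=O_p(\varrho^mp^{Cm/p})\to0$. Since
$\|P_m^*\|\ge1$, we can telescope \eqref{eq:wronski} to obtain
\[
 \frac{E_n}{P_n^*}=\sum_{m\ge n}\frac{\Lambda_mt^{2m}}{P_m^*P_{m+1}^*},
\]
with convergence in the Gauss norm. Thus
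$\|E_n\|\le\|P_n^*\|\sup_{m\ge n}|\Lambda_m|_p\varrho^{2m}$, and so
\begin{equation}\label{eq:squeeze}
 1\le\|P_n^*\|,\ \|R_n^*\|\le p^{C'}\qquad\text{for }0\le n\le3p.
\end{equation}

Fix an integer $N>C'(k+1)$. Call $n$ \emph{good} if every $j$ with $|j-n|\le N+1$
lies in $[1,3p]$ and has $b_j,\la_j\in\ZZ_p$. Let $n$ be good. By
\eqref{eq:squeeze} there is $j\in(n-N,n]$ with
$\|P_j^*\|>\varrho^2\|P_{j-1}^*\|$. Then \eqref{eq:star} and the ultrametric
inequality give $\|P_j^*\|=\|P_{j+1}^*\|=\dots=\|P_{n+1}^*\|$. The same argument,
run backwards, gives $\|R_{n+1}^*\|=\|R_n^*\|$. So the first term of
\eqref{eq:wronski} has larger norm than the second, and
$\|P_n^*\|\,\|R_n^*\|=1$. Hence $\|P_n^*\|=1$. For $i\le k$, the coefficient of
$t^i$ in $P_n^*$ is then an element of $\QQ_p$ of absolute value less than $p$,
so it lies in $\ZZ_p$.

Now fix $N'$ so large that $b$ and $\la$ are regular at $c\pm N'+j$ for
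$|j|\le N+1$. For large $p$, choose $n\in[p,2p)$ with $n\equiv c\pmod p$. Then
$n\pm N'$ are good. Since $P_{j+1}^*/P_j^*\equiv t/\vF(j)\pmod{t^{k+1}}$ for
$j\ge k$, we have
\[
 S(n)=[t^k]\log(P_{n+N'}^*/P_{n-N'}^*)\in\ZZ_p.
\]
If the fixed rational function $S$ had a pole at $c$, we would have $|S(n)|_p>1$
for all large $p$. So $S$ is regular at $c$.
\end{proof}

\begin{exam}
We have $l_1=-b$ and $l_2=-\la-b^2/2$. So $b_n=0$, $\la_n=1+1/n$ gives a
convergent series that is differentially transcendental.
\end{exam}

\subsection{Singular orbits}

In this subsection we assume that $\phi$ exists. An \emph{orbit} is a set
$c+\ZZ$. Let $o_c$ be the number of zeros of $\la$ on the orbit minus the number
of poles, counted with multiplicity. A \emph{window} is a pair $u,v$ of points of
the orbit, with $v-u\ge1$, such that $b$, $\la$, and $1/\la$ are regular at
$u-1,u-2,\dots$ and at $v,v+1,\dots$. Put
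\[
 M(\ep)=A(v-1+\ep)\cdots A(u+1+\ep)A(u+\ep).
\]
Let $m_c\ge0$ be the order of the pole of $M$ at $\ep=0$. It does not depend on
the window. The orbit is \emph{singular} if $m_c>0$. The determinant of $M$ is
free of $x$ and has order $o_c$ at $\ep=0$. So $o_c\ge0$ on a nonsingular orbit.

Let $\Pi(\nu)=\left(\begin{smallmatrix}0&\la(\nu)\\1&0\end{smallmatrix}\right)$.
The first half of the next proof is a form of Serret's theorem that equivalent
continued fractions have a common tail.

\begin{prop}\label{prop:orbit}
Suppose that there is a singular orbit. After a translation of $\nu$,
\begin{equation}\label{eq:sym}
 b(-1-\nu)=b(\nu),\qquad\la(-\nu)=\la(\nu).
\end{equation}
Every singular orbit is then $\ZZ$ or $\frac12+\ZZ$, and it has $m_c=1$ and
$o_c=-2$. For each large window $-v,v$ in such an orbit, the residue of $M$ is
$\kappa_v\Pi(v)$ for a nonzero constant $\kappa_v$.
\end{prop}
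\begin{proof}
Fix a singular orbit and let $m=m_c$. By \eqref{eq:lines} and \eqref{eq:phi},
\[
 t^{v-u}\det\bigl(M(\ep)\bv(u+\ep),\bw(v+\ep)\bigr)
 =\frac{\phi(v+\ep)}{\phi(u+\ep)}\det\bigl(\bv(v+\ep),\bw(v+\ep)\bigr).
\]
Enlarging the window multiplies the left side by a series $1+O(t)$ that is
regular at $\ep=0$. Any finite number of coefficients on the right are regular
once the window is large. So the left side is regular for every window.

Let $N=(N_{ij})=\ep^mM$, and work modulo $\ep^m$. We have shown that
\begin{equation}\label{eq:Nw}
 N\bv(u+\ep)=w\,\bw(v+\ep)
\end{equation}
for a scalar series $w$. At $\ep=0$, $N$ is a nonzero matrix over $\CC[x]$. If it
had rank one, then $\bv(u)$ would span its kernel or $\bw(v)$ its image. Neither
line is rational. So $\det N$ is a nonzero constant at $\ep=0$, the series $w$ is
invertible, and $o_c=-2m$.

Abbreviate $F=F(v+\ep)$ and $\vF=\vF(u-1+\ep)$. By \eqref{eq:lines}, increasing
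$v$ by one multiplies $w$ by $\la(v+\ep)F$, and decreasing $u$ by one divides $w$
by $\vF$. So we can choose the window with $\deg_xw=0$ at $\ep=0$. Define
\[
 X=\frac{N_{22}}w,\qquad Y=-\frac{\det N}{\la(v+\ep)w^2}.
\]
Equation \eqref{eq:Nw} gives $N_{11}=\la(v+\ep)Fw\,(1-Y\vF/F-\vF X)$. When we
pass to the window $u-1,v+1$, the new $N_{22}$ is $-\la(u-1+\ep)N_{11}$. Hence
\begin{equation}\label{eq:XY}
\begin{split}
 X_{\rm new}&=-\la(u-1+\ep)\,\vF\,(1-Y\vF/F-\vF X),\\
 Y_{\rm new}&=\frac{\la(u-1+\ep)}{\la(v+1+\ep)}\Bigl(\frac{\vF}F\Bigr)^2Y.
\end{split}
\end{equation}

First put $\ep=0$. Then $w$ and $Y$ keep degree $0$, and
$\deg_xX_{\rm new}\le\max(-1,\deg_xX-2)$. After finitely many steps the
polynomial $N_{22}$ has negative degree, so it is zero from then on. Since
$\det N$ is constant, so are $N_{12}$ and $N_{21}$. Now \eqref{eq:Nw} reads
$N_{11}+N_{12}\vF=N_{21}\la(v)F$. It follows that $N=N_{21}\Pi(v)$ and
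$\vF(u-1)=F(v)$. Comparing the coefficients of these continued fractions gives
\[
 b(u+v-1-\nu)=b(\nu),\qquad\la(u+v-\nu)=\la(\nu).
\]
Translate $\nu$ so that $u+v=0$. The nonconstant rational function $\la$ has only
one center of symmetry, so the same translation works for all singular orbits.
Also $2v=v-u\in\ZZ$.

It remains to exclude $m\ge2$. In that case \eqref{eq:XY} holds modulo $\ep^2$.
For the window $-v,v$ write $X=\ep X_v$ and $Y=1+\ep Y_v$. Note that
$X_v\in\CC[x]$, because $w$ is constant at $\ep=0$. By \eqref{eq:sym} we have
$\vF(-v-1+\ep)=F(v-\ep)$. With a dot for $\partial_\nu$ and $F=F(v)$, we obtain
\[
 X_{v+1}=\la(v+1)\bigl(FY_v-2\dot F+F^2X_v\bigr),\qquad
 Y_{v+1}=Y_v-2\frac{\dot\la(v+1)}{\la(v+1)}-4\frac{\dot F}F.
\]
Since $\dot F/F=O(t)$, the terms of $Y_v$ with positive powers of $x$ are
independent of $v$, and its constant term $y_v$ satisfies
\begin{equation}\label{eq:yv}
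 y_{v+1}-y_v=-2\dot\la(v+1)/\la(v+1).
\end{equation}
Since $F=t+O(t^2)$, the recurrence for $X_v$ shows that $\deg_xX_v$ is bounded.
By descending induction on $j\ge0$, it also shows that $[x^j]X_v$ is a rational
function of $v$ for large $v$. The coefficient of $t$ in the same recurrence is
zero, and this expresses $y_v$ as a rational function of $v$. By \eqref{eq:yv},
the residues of $\dot\la/\la$ on the orbit then have sum zero. But their sum is
$o_c=-2m$, a contradiction.
\end{proof}

\section{Reduction to the classical pairs}\label{sec:class}

In this section we finish the proof of Theorem~\ref{thm:main}. We assume that $f$
is differentially algebraic, so that Theorems~\ref{thm:growth} and
\ref{thm:wave} apply.

\subsection{The Chebyshev, Hermite, and Laguerre cases}

\begin{prop}\label{prop:HL}
If no orbit is singular, then $(b,\la)$ is equivalent to a classical pair.
\end{prop}
\begin{proof}
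We have $\deg\la=\sum o_c\ge0$. By Theorem~\ref{thm:growth},
$d:=\frac12\deg\la$ is $0$, $\frac12$, or $1$, and $\deg b\le d$. Let
$k=\CC(x)$. For a row vector $e\in k(\nu)^2$, put $Se=e(\nu+1)A(\nu)$.

Choose a window in each orbit containing a pole of $A$. Let $w\in\CC[\nu]$ be a
nonzero polynomial vanishing to high order at all points $u,u+1,\dots,v$ of
these windows. Then
\[
 w(\nu+j)A(\nu+j-1)\cdots A(\nu)\,w(\nu)
\]
is polynomial in $\nu$ for every $j\ge0$. Indeed, a product covering all or none
of a window is regular, and in the other cases a factor $w$ removes the pole.
Hence the $k[\nu]$-module
\[
 L=\{e:\ w\cdot S^je\in k[\nu]^2\text{ for all }j\ge0\}
\]
satisfies $wk[\nu]^2\subseteq L\subseteq w^{-1}k[\nu]^2$ and $SL\subseteq L$. In
particular, it is free of rank two.

For $e=(e_1,e_2)$ let $\delta(e)=\max(\deg e_1,\deg e_2-d)$, with degrees taken
in $\nu$. Then $\delta(Se)\le\delta(e)+d$. Choose a basis $e,e'$ of $L$ with
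$\delta(e)\le\delta(e')$ and $\delta(e)+\delta(e')$ minimal. We have
\[
 \delta(pe+qe')=\max(\deg p+\delta(e),\ \deg q+\delta(e')),
\]
since a cancellation of leading terms would give a smaller basis. Write
$Se=pe+qe'$ and $Se'=p'e+q'e'$. Then $\deg p,\deg q'\le d$ and
$\deg q\le d+\delta(e)-\delta(e')$. So $q\in k$, except possibly when $d=1$ and
$\delta(e)=\delta(e')$. In that case the leading coefficient vectors of $e,e'$
form a basis of $k^2$, on which $S$ acts by the complex matrix
$\left(\begin{smallmatrix}-\beta&-\ell\\1&0\end{smallmatrix}\right)$. A change of
basis over $k$ makes the first of them an eigenvector, and then again $q\in k$.

By Lemma~\ref{lem:lines}, $q\ne0$. So the rows $Se,e$ of a matrix $G$ form a
basis of $L$, and
\[
 G(\nu+1)A(\nu)=\begin{pmatrix}T&-\tilde\la\\1&0\end{pmatrix}G(\nu),
 \qquad T,\tilde\la\in k[\nu].
\]
The zeros and poles of $\det G$ are among the zeros of $w$. Therefore
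$\tilde\la=\la\det G(\nu+1)/\det G(\nu)$ lies in $\CC[\nu]$ and has the same
leading term as $\la$.

To find $T$, we use the fact that a linear difference system over the Puiseux
series in $1/\nu$ over $\bar k$ has an invariant line \cite[Chapter~6]{vdPS}. So
\eqref{eq:rho} has a solution $\rho$ in this field. It has degree $d$, and if
$d=1$ its leading coefficient is $-\beta/2$. Let $g=e_1+e_2/\rho(\nu-1)$, which
is nonzero because $G$ is invertible. Then $\rho(\nu)g(\nu+1)/g(\nu)$ solves
\eqref{eq:rho} with $\tilde\la$ and $T$ in place of $\la$ and $x-b$. Subtracting
the two equations gives
\[
 T-x+b=\rho(\nu)\Bigl(\frac{g(\nu+1)}{g(\nu)}-1\Bigr)
 +\frac{\la(\nu)}{\rho(\nu-1)}
 \Bigl(\frac{\tilde\la(\nu)g(\nu-1)}{\la(\nu)g(\nu)}-1\Bigr).
\]
Each bracket has the form $c/\nu$ plus lower terms, with $c\in\CC$. So the right
side is a complex constant plus terms of negative degree. Thus $\tilde b:=x-T$
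lies in $\CC[\nu]$, and $\deg(\tilde b-b)\le0$. The polynomial pair
$(\tilde b,\tilde\la)$ satisfies \eqref{G1} or \eqref{G2}, so it is classical.
\end{proof}

\subsection{The Jacobi case}

\begin{prop}\label{prop:Jac}
If some orbit is singular, then $(b,\la)$ is equivalent to a classical pair.
\end{prop}
\begin{proof}
We may assume \eqref{eq:sym}. Then neither $b$ nor $\la$ has degree $1$, so
Theorem~\ref{thm:growth} gives $\deg b,\deg\la\le0$. Translating $x$, we may also
assume that $b(\infty)=0$.

\emph{Choice of the classical pair.} Since $\la$ is even, $o_{-c}=o_c$, and $o_0$
and $o_{1/2}$ are even. So there is an even polynomial $Q$ with exactly $o_c$
zeros on each nonsingular orbit and none on the singular ones. Scale it so that
\[
 \tilde\la=\frac{Q(\nu)}{\nu^{2m_0}(4\nu^2-1)^{m_{1/2}}}
\]
has the same leading coefficient as $\la$. By Proposition~\ref{prop:orbit},
$\tilde\la$ and $\la$ have the same numbers $o_c$, and hence the same degree. So
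$\tilde\la$ has the form in (J), with $B$ determined up to sign. Put
$\tilde b=B/(\nu(\nu+1))$. By Proposition~\ref{prop:riccati} and
Theorem~\ref{thm:wave}, this pair has a wave function $\tilde\phi$. Thus
Proposition~\ref{prop:orbit} applies to it, and it has the same singular orbits,
namely those with $o_c<0$.

There is $\tau\in K$ with $\la/\tilde\la=\tau(\nu)/\tau(\nu-1)$. This quotient is
even, so $\tau(\nu)\tau(-1-\nu)$ is periodic, and hence constant. We scale $\tau$
so that the constant is $1$. Then $\deg\tau=0$, and the sign of $\tau$ is still
free.

Take a large window $-v,v$ in each singular orbit. Comparing the determinants of
the two residues gives
\[
 \frac{\kappa_v^2\,\la(v)}{\tilde\kappa_v^2\,\tilde\la(v)}
 =\frac{\tau(v-1)}{\tau(-v-1)}=\tau(v-1)\tau(v).
\]
So $\kappa_v=\pm\tau(v-1)\tilde\kappa_v$. Changing the sign of $B$ replaces
$\tilde A(x)$ by $-Z\tilde A(-x)Z$, where $Z=\diag(1,-1)$. This multiplies
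$\tilde\kappa_v$ by $(-1)^{2v+1}$. We choose the sign of $\tau$ for the orbit
$\frac12+\ZZ$, and then the sign of $B$ for the orbit $\ZZ$, so that on each
singular orbit
\begin{equation}\label{eq:match}
 \kappa_v=\tau(v-1)\tilde\kappa_v.
\end{equation}

\emph{A formal solution of \eqref{eq:gauge}.} Let
\[
 \Psi(\nu)=\begin{pmatrix}\phi(\nu)&t\la(\nu)\phi(-1-\nu)\\
 t\phi(\nu-1)&\phi(-\nu)\end{pmatrix}.
\]
Since $F(\nu)=\vF(-1-\nu)$, the columns are $\phi(\nu)\bv(\nu)$ and
$\phi(-\nu)\bw(\nu)$. We have
\[
 A(\nu)\Psi(\nu)=\Psi(\nu+1)\diag(x,t\la(\nu)),\qquad
 \Pi(\nu)\Psi(-\nu)=\Psi(\nu)\Pi(\nu).
\]
The first identity shows that $\det\Psi\in1+t\CC[[t]]$. It follows that
\[
 G(\nu):=\Psi(\nu)\diag(1,\tau(\nu-1))\,\tilde\Psi(\nu)^{-1}
\]
satisfies \eqref{eq:gauge}, and that
\begin{equation}\label{eq:Gsym}
 G(-\nu)=\tau(\nu-1)^{-1}\Pi(\nu)^{-1}G(\nu)\tilde\Pi(\nu).
\end{equation}
We show that the coefficients of $G$ have bounded degree and a common
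denominator.

\emph{Degrees.} The functions $l_k$ have degree at most $0$, and $l_k(\infty)$
depends only on $\la(\infty)$. Hence $\log\phi$ and $\log\tilde\phi$ both equal
$\nu\sum_kl_k(\infty)t^k$ up to series whose coefficients have degree at most
$0$. The wave functions occur in $G$ only through products
$\phi(\pm\nu+i)\tilde\phi(\mp\nu+j)$, in which these linear terms cancel. So all
coefficients of $G$ have degree at most $0$.

\emph{Poles.} By \eqref{eq:phi}, $\phi$ is regular at the left end $u$ of any
window, because any finite number of its coefficients are regular at $u-j$ for
large $j$. So for a large window, the first column of $\Psi$ is regular at $u$,
and the second is regular at $v$. The first column at $v+\ep$ is $t^{v-u}M(\ep)$
times the first column at $u+\ep$. The same holds for $\tilde\Psi$. On a
nonsingular orbit, $G$ is therefore regular at $v$.

On a singular orbit, with $u=-v$, the first column of $\Psi$ has a simple pole at
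$v$. By Proposition~\ref{prop:orbit}, its residue is $\kappa_vt^{2v}$ times the
second column. So
\[
 \Psi(v+\ep)=\Psi_0\begin{pmatrix}1&0\\\kappa_vt^{2v}/\ep&1\end{pmatrix},
\]
where $\Psi_0$ and its inverse are regular, and similarly for $\tilde\Psi$. The
only entry of $\Psi_0^{-1}G(v+\ep)\tilde\Psi_0$ that could have a pole is
$(\kappa_v-\tau(v-1+\ep)\tilde\kappa_v)t^{2v}/\ep$. It is regular by
\eqref{eq:match}.

By \eqref{eq:gauge} and \eqref{eq:Gsym}, $G$ is now regular far to the right and
far to the left on every orbit. Using \eqref{eq:gauge} again, we see that its
poles lie in a finite set and have bounded order.

\emph{A rational solution.} We have shown that
$G=q(\nu)^{-1}\sum_{j\le\deg q}G_j\nu^j$, with $q\in\CC[\nu]$ and matrices $G_j$
over $\CC((t))$. Equation \eqref{eq:gauge} is a finite homogeneous linear system
for the $G_j$ with coefficients in $\CC(x)$. So it also has a nonzero solution
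over $\CC(x)$. This solution is invertible, since otherwise its image would be a
rational invariant line, contrary to Lemma~\ref{lem:lines}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is differentially algebraic, then Propositions~\ref{prop:HL} and
\ref{prop:Jac} and Lemma~\ref{lem:lines} show that it is a M\"obius transform of
the continued fraction of a classical pair. Conversely, such a transform
satisfies a Riccati equation by Proposition~\ref{prop:riccati}.
\end{proof}

\section{Moments of type $R_I$ polynomials}\label{sec:RI}

In this section we prove Theorem~\ref{thm:RI}, and we assume its hypotheses on
the weights. By \cite[Corollary~3.7]{KS}, $\mu_k$ is the total weight of the
paths from $(0,0)$ to $(k,0)$ that never go below the axis and have steps
$(1,1)$, $(1,0)$, $(0,-1)$, $(1,-1)$. When they start at height $n$, these steps
have weights $1$, $b_n$, $a_n$, $\la_n$.

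Let $d=\max(\deg a,\deg b,\frac12\deg\la)$. We may assume that $d\ge1$. Let
$\alpha$, $\beta$, $\ell$ be the limits of $a_n/n^d$, $b_n/n^d$, $\la_n/n^{2d}$.
They are nonnegative algebraic numbers. Put
\[
 U(w)=\frac{w(1-\alpha w)}{1+\beta w+\ell w^2},
\]
and read $1/\alpha$ as $\infty$ if $\alpha=0$.

\begin{prop}\label{prop:rate}
If $\alpha+\ell>0$, then
\[
 \limsup_{k\to\infty}\Bigl(\frac{\mu_k}{\Gamma(dk+1)}\Bigr)^{1/(dk)}=\frac1\omega,
 \qquad\text{where}\quad\omega=\int_0^{1/\alpha}U(w)^{1/d}\,\frac{dw}w.
\]
\end{prop}
\begin{proof}
The function $U$ vanishes at both ends of the interval. Let $\sigma_0^d$ be its
maximum. For $0<u<\sigma_0^d$, the equation $U(w)=u$ has two solutions $w_1<w_2$.
The numbers $z_+=u/w_1$ and $z_-=u/w_2$ are the roots of
\[
 z^2-(1-\beta u)z+\alpha u+\ell u^2=0.
\]
Put $L(u)=\log(z_+/z_-)=\log(w_2/w_1)$. By Fubini's theorem,
$\omega=\int_0^{\sigma_0}L(\sigma^d)\,d\sigma$.

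By \cite[Section~5]{KS}, the generating function for paths of height at most $H$
is a convergent of the continued fraction. Subtracting two consecutive
convergents, we find that the generating function for paths of height exactly
$H$ is
\[
 E_H(t)=\frac{\prod_{n=1}^H(a_nt+\la_nt^2)}{P_H^*P_{H+1}^*},\qquad P_n^*=t^nP_n(1/t).
\]
Fix $0<\tau<\sigma_0^d$, and put $t=\tau H^{-d}$ and $u=\tau(n/H)^d$. The ratios
$\zeta_n=P_{n+1}^*/P_n^*$ satisfy $\zeta_0=1+o(1)$ and
\[
 \zeta_n=1-\beta u+o(1)-\frac{\alpha u+\ell u^2+o(1)}{\zeta_{n-1}},
\]
uniformly for $n\le H$ as $H\to\infty$. The fixed point $z_+(u)$ has multiplier
$z_-/z_+<1$, and $z_+(0)=1$. By induction, $\zeta_n=z_+(u)+o(1)$. This is uniform
for all smaller $\tau$ as well. So $E_H$ has no pole on $[0,t]$, and by
Pringsheim's theorem its series converges at $t$. Taking Riemann sums, which is
allowed since the singularity at $n=0$ is logarithmic, we obtain
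\begin{equation}\label{eq:I}
 \lim_{H\to\infty}\frac1H\log E_H(\tau H^{-d})=-I(\tau),\qquad
 I(\tau)=\int_0^1L(\tau\sigma^d)\,d\sigma.
\end{equation}
Let $\kappa=-\tau I'(\tau)=(I(\tau)-L(\tau))/d>0$. As $\tau\to\sigma_0^d$, both
$I$ and $d\kappa$ tend to $\omega/\sigma_0$.

Bounding each coefficient of $E_H$ by means of \eqref{eq:I} gives, for small
$\ep>0$,
\[
 \mu_k\le C^k+\sum_H(H^d/\tau)^ke^{-(I-\ep)H}
 \le e^{o(k)}\,\Gamma(dk+1)\bigl(\tau^{1/d}(I-\ep)\bigr)^{-dk}.
\]
This yields the upper bound. For the lower bound, apply \eqref{eq:I} at
$\tau e^{\pm\ep}$. Markov's inequality shows that the terms of degree
$k=(\kappa+o(1))H$ contribute at least half of $E_H(\tau H^{-d})$. For one such
$k$ we have $\mu_k\ge(H^d/\tau)^ke^{-IH-o(H)}$. So the upper limit is at least
$e^{1-I/(d\kappa)}/(d\kappa\tau^{1/d})$, which tends to $1/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RI}]
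Suppose first that $\alpha=\ell=0$, so that $d=\deg b$. The bound
\eqref{eq:pathbound} holds with $D=d$ for these paths as well. As in
Section~\ref{sec:dominant}, it follows that $\mu_k\le(Ck^{d'})^k$ for some
$d'<d$. But a path that climbs to height $\lfloor k/\log k\rfloor$, stays there,
and then descends shows that $\mu_k\ge e^{-O(k)}(k/\log k)^{dk}$. This is a
contradiction.

Hence $\alpha+\ell>0$. Take $s=2$ and $D=2d$ in \eqref{eq:hi}. By
Proposition~\ref{prop:rate}, one of $\hat h_0,\hat h_1$ has radius of convergence
$\omega$. By Pringsheim's theorem and Lemma~\ref{lem:borel}(1), $\omega$ is
algebraic.

Suppose that $d>1$. Consider the curve $\sigma^d=U(w)$ if $d$ is an integer, and
the curve $\sigma^{2d}=U(w)^2$ otherwise. It is a cyclic cover of the $w$-line,
totally ramified over $0$ and $1/\alpha$, and $\sigma\,dw/w$ is regular at these
two points. Lemma~\ref{lem:period} then shows that $\omega$ is transcendental. So
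$d=1$, and
\[
 \omega=\int_0^{1/\alpha}\frac{1-\alpha w}{1+\beta w+\ell w^2}\,dw.
\]
By Baker's theorem \cite[Chapter~2]{Baker}, a nonzero $\Qb$-linear combination of
logarithms of algebraic numbers is transcendental. If the denominator has two
distinct roots, then $\omega$ is such a combination. If it has exactly one root
and $\alpha>0$, then the residue there is nonzero, and $\omega$ is such a
combination plus an algebraic number. The only cases left are $\beta=\ell=0$, and
$\alpha=0$ with $\beta^2=4\ell$. These are the two cases of the theorem.
\end{proof}

\begin{remark}
Both cases of Theorem~\ref{thm:RI} occur. The second contains the Laguerre
polynomials. The first contains the type $R_I$ Hermite polynomials of
\cite[Section~9]{KS}, whose moment series is an algebraic substitution in that of
the Hermite polynomials. The glued families of \cite[Section~8]{KS} have the
moments of ordinary orthogonal polynomials, so Theorem~\ref{thm:main} applies to
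the Jacobi, Laguerre, and Meixner cases. Of these, only the Meixner series is
differentially transcendental.

Theorem~\ref{thm:RI} is not a complete classification for $a_n\ne0$, and we have
not treated coefficients that are rational in $q^n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baker} A.~Baker, \emph{Transcendental Number Theory}, Cambridge
University Press, 1975.

\bibitem{Boas} R.~P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{BDR} A.~Bostan, L.~Di Vizio, and K.~Raschel, Differential transcendence
of Bell numbers and relatives: a Galois theoretic approach, arXiv:2012.15292.

\bibitem{BM} H.~Bouakkaz and P.~Maroni, Description des polyn\^omes orthogonaux
de Laguerre--Hahn de classe z\'ero, in \emph{Orthogonal Polynomials and Their
Applications (Erice, 1990)}, Baltzer, 1991.

\bibitem{Braaksma} B.~L.~J. Braaksma, Multisummability of formal power series
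solutions of nonlinear meromorphic differential equations, \emph{Ann. Inst.
Fourier} 42 (1992), 517--540.

\bibitem{Chihara} T.~S. Chihara, \emph{An Introduction to Orthogonal
Polynomials}, Gordon and Breach, 1978.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, Differential equations in
the spectral parameter, \emph{Comm. Math. Phys.} 103 (1986), 177--240.

\bibitem{Flajolet} P.~Flajolet, Combinatorial aspects of continued fractions,
\emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{Holder} O.~H\"older, Ueber die Eigenschaft der Gammafunction keiner
algebraischen Differentialgleichung zu gen\"ugen, \emph{Math. Ann.} 28 (1887),
1--13.

\bibitem{HW} A.~Huber and G.~W\"ustholz, \emph{Transcendence and Linear Relations
of $1$-Periods}, Cambridge University Press, 2022.

\bibitem{IM} M.~E.~H. Ismail and D.~R. Masson, Generalized orthogonality and
continued fractions, \emph{J. Approx. Theory} 83 (1995), 1--40.

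\bibitem{KS} J.~S. Kim and D.~Stanton, Combinatorics of orthogonal polynomials of
type $R_I$, arXiv:2009.14475.

\bibitem{Klazar} M.~Klazar, Bell numbers, their relatives, and algebraic
differential equations, \emph{J. Combin. Theory Ser. A} 102 (2003), 63--87.

\bibitem{LLX} F.~Liu, J.~Liu, and G.~Xin, Two families of Young tableaux with
periodic walls: Counting formulas and differential transcendence,
arXiv:2610.35067.

\bibitem{Magnus} A.~P. Magnus, Riccati acceleration of Jacobi continued fractions
and Laguerre--Hahn orthogonal polynomials, in Lecture Notes in Math. 1071,
Springer, 1984, 213--230.

\bibitem{Pak} I.~Pak, Complexity problems in enumerative combinatorics, in
\emph{Proceedings of the International Congress of Mathematicians}, Rio de
Janeiro, 2018.

\bibitem{PoS} A.~Postnikov and B.~E. Sagan, What power of two divides a weighted
Catalan number?, \emph{J. Combin. Theory Ser. A} 114 (2007), 970--977.

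\bibitem{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Difference
Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{SS} Y.~Sibuya and S.~Sperber, Arithmetic properties of power series
solutions of algebraic differential equations, \emph{Ann. of Math.} 113 (1981),
111--157.

\bibitem{Siegel} C.~L. Siegel, Iteration of analytic functions, \emph{Ann. of
Math.} 43 (1942), 607--612.

\bibitem{Viennot} G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes
orthogonaux g\'en\'eraux}, Lecture notes, UQAM, 1983.

\bibitem{Wustholz} G.~W\"ustholz, Algebraic groups, Hodge theory, and
transcendence, in \emph{Proceedings of the International Congress of
Mathematicians}, Berkeley, 1986.

\bibitem{Zhedanov} A.~Zhedanov, Rational spectral transformations and orthogonal
polynomials, \emph{J. Comput. Appl. Math.} 85 (1997), 67--86.

\end{thebibliography}

\end{document}
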